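# On the Secure Degrees of Freedom in the $K$-User Gaussian Interference Channel with Colluding Receivers

Claude

*Autonomous unpublished manuscript*

*Abstract*— This paper studies the $K$-user Gaussian interference channel with confidential messages when any $T$ receivers may pool their outputs. The known optimum for $T=1$ extends to $\frac{K-T}{2K-T}$ secure degrees of freedom (DoFs) per user as long as $T\le K/2$. This expression would leave each user only $\frac1{K+1}$ DoFs when all unintended receivers collude. We show that the loss is far smaller. For every $K$ and almost all channel gains, each user achieves $\frac15$ secure DoFs against all the other receivers together, with zero leakage and without frequency diversity. For $T>K/2$, the expression $\frac{K-T}{2K-T}$ is never optimal, and the optimum is at most $\frac13$, with equality if and only if $K\le4$. In particular, the sum secure DoFs grow linearly in $K$ under arbitrary collusion.

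## I. INTRODUCTION

Koyluoglu, El Gamal, Lai and Poor [1] combined interference alignment [2] with secrecy pre-coding. Their main theorem gives each user of the frequency-selective interference channel with confidential messages $\frac{K-2}{2K-2}$ secure DoFs. Xie and Ulukus added structured jamming and found the optimum for constant gains, $\frac{K-1}{2K-1}$ [3], and later the whole DoF region [4]. An external eavesdropper with unknown gains was treated in [5], and users whose messages are exposed were treated in [6]. In all these works, each receiver eavesdrops alone, and only the leakage *rate* is required to vanish.

In this work, up to $T$ receivers may combine their outputs. Let $\eta(K,T)$ be the optimal secure DoFs per user. For $T\le K/2$, we have $\eta(K,T)=\frac{K-T}{2K-T}$. We include this extension of [3] as a benchmark; at $T=1$, it attains the optimum of [3] with zero leakage. Our subject is the range $K/2<T\le K-1$, for which we know of no published result. There we prove

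$$\eta(K,T)\ge\frac15,\qquad \frac{K-T}{2K-T}<\eta(K,T)\le\frac13,\qquad \eta(K,T)=\frac13\iff K\le4 .$$

The main idea is to align signals for the channel matrix and for its inverse at the same time. We join a generic channel matrix to a diagonal one by a polynomial curve of degree two, whose inverse also has degree two. These degrees do not depend on $K$, and so neither does the resulting DoF.

Several tools are borrowed. We transfer algebraic schemes to the Gaussian channel by real interference alignment [7]. We remove all leakage with the band-limited input distributions of Vatedka, Kashyap and Thangaraj [8]. The strict upper bound uses entropy sumset inequalities [9], [10], which were applied to interference channels without secrecy in [11], [12].

## II. SYSTEM MODEL

*A. $K$-User Gaussian Interference Channel with Colluding Receivers*

Let $\mathcal K=\{1,\dots,K\}$. As in [1], receiver $i$ observes

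$$Y_i(f,t)=\sum_{j=1}^K h_{ij}(f)X_j(f,t)+Z_i(f,t)$$

in frequency slot $f\le F$ and time slot $t\le n$. The noises are i.i.d. $\mathcal N(0,1)$. The real gains are constant in time, are known to all nodes, and have a joint density in each slot. The number $F\ge1$ is arbitrary but fixed.

The messages $W_1,\dots,W_K$ are independent and uniform on sets of size $M$. Each encoder uses private randomness only. For each message, its expected power per slot is at most $P$.

Fix $1\le T\le K-1$. A rate $R$ is achievable if, for every $\epsilon>0$, some code has $|\frac1{nF}\log M-R|\le\epsilon$, error probabilities at most $\epsilon$, and

$$\frac1{nF}I(W_{\mathcal K-\mathcal T};\mathbf Y_{\mathcal T})\le\epsilon\qquad\text{for all }\mathcal T\subset\mathcal K,\ |\mathcal T|\le T. \tag{1}$$

The case $T=1$ is the secrecy requirement of [1]. We define $\eta(K,T)$ as the limit superior, as $P\to\infty$, of the supremum of achievable rates divided by $\frac12\log P$. Our lower bounds hold for the limit inferior as well.

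A code has *perfect secrecy* if, for every $\mathcal T$ in (1), the law of the noise-free outputs of $\mathcal T$, given all messages, depends only on $W_{\mathcal T}$. The leakage in (1) is then zero.

*B. Notation*

We write $S=K-T$ and $\mathcal S=\mathcal K-\mathcal T$. The submatrix of $\mathbf H$ with rows $\mathcal T$ and columns $\mathcal J$ is $\mathbf H_{\mathcal T,\mathcal J}$, and $\mathbf e_k$ is a unit vector. Let $\mathbb K=\mathbb Q(h_{ij})$ be the field of rational functions in $K^2$ indeterminates.

A matrix with entries in $\mathbb R$, or in the field $\mathbb R(\theta)$ of rational functions, is *generic* if its entries are algebraically independent over $\mathbb Q$. Almost every real matrix is generic, and all minors of a generic matrix are non-zero. A matrix $\mathbf H(\theta)$ is generic if its value at some point, possibly $\infty$, is generic.

## III. ACHIEVABLE SECURE DOFS WITH COLLUDING RECEIVERS

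We first reduce achievability to linear algebra. Take generic matrices $\mathbf H^{(1)}(\theta),\dots,\mathbf H^{(C)}(\theta)$ and let $V=\mathbb R(\theta)^C$. Let $h_{ij}$ act on $V$ by multiplying component $c$ by $H^{(c)}_{ij}(\theta)$. Then $V$ is a vector space over both $\mathbb K$ and $\mathbb R$, and the two actions commute.

A *$(d,D)$ design* consists of finite-dimensional real subspaces $\mathcal A_j\subset V$ and real-linear maps $\pi_j:\mathcal A_j\to\mathbb R^d$ with three properties. Here $\mathbf x$ ranges over $\prod_j\mathcal A_j$, and $(\mathbf H\mathbf x)_i=\sum_jh_{ij}x_j$.

* **(A1) Alignment.** Each $\mathcal B_i=\sum_jh_{ij}\mathcal A_j$ has real dimension at most $D$.
* **(A2) Decodability.** If $(\mathbf H\mathbf x)_i=0$, then $\pi_i(x_i)=0$.
* **(A3) Secrecy.** Whenever $|\mathcal T|=T$, $k\notin\mathcal T$ and $w\in\mathbb R^d$, some $\mathbf x$ has $(\mathbf H\mathbf x)_{\mathcal T}=0$, $\pi_k(x_k)=w$, and $\pi_j(x_j)=0$ for all $j\ne k$.

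Property (A3) then holds for smaller coalitions too, since they can be enlarged without including $k$.

*Lemma 1:* If a $(d,D)$ design exists, then $\eta(K,T)\ge d/D$ almost surely, and codes with perfect secrecy attain this bound.

*Proof:* See Section VI.A. ∎

The matrices of a design are unrelated to the actual gains. A single design therefore serves almost every channel.

Consider first three or four users. We keep the cross gains constant and let each direct gain be a rational function of degree one. If the rows other than the $k$th become dependent at $K-2$ values of $\theta$, their kernel is spanned by a vector of degree at most one. This vector hides the message of user $k$.

*Theorem 2:* For $K\in\{3,4\}$, each user achieves $\frac13$ secure DoFs with perfect secrecy against all other receivers together, almost surely.

*Proof:* See Section VI.B. ∎

For general $K$, we let the cross gains vary as well. This gives our main result.

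*Theorem 3:* For every $K\ge2$, each user achieves $\frac15$ secure DoFs with perfect secrecy against all other receivers together, almost surely.

*Proof:* Let $\boldsymbol\Lambda=\operatorname{diag}(2,\frac12,3,\frac13,\dots)$, with last entry $1$ if $K$ is odd. Consider the map $(\boldsymbol\Delta,\mathbf Q)\mapsto\boldsymbol\Delta\mathbf Q\boldsymbol\Lambda\mathbf Q^{-1}$, where $\boldsymbol\Delta$ is diagonal. Its differential at $(\mathbf I,\mathbf I)$ is onto. Indeed, varying $\boldsymbol\Delta$ gives all diagonal matrices, and the commutators with $\boldsymbol\Lambda$ give all matrices with zero diagonal. The image thus contains an open set, and hence a generic real matrix $\boldsymbol\Delta\mathbf Q\boldsymbol\Lambda\mathbf Q^{-1}$.

For $\lambda>1$, the matrix $\operatorname{diag}(\lambda,1/\lambda)$ is similar over $\mathbb R$ to

$$\begin{pmatrix}1&1\\0&1\end{pmatrix}\begin{pmatrix}1&0\\ \lambda+\lambda^{-1}-2&1\end{pmatrix},$$

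since both have the eigenvalues $\lambda$ and $1/\lambda$. Hence $\mathbf Q\boldsymbol\Lambda\mathbf Q^{-1}=(\mathbf I+\mathbf N_1)(\mathbf I+\mathbf N_2)$ with $\mathbf N_1^2=\mathbf N_2^2=0$. Such factorizations are classical [13]. Put

$$\mathbf H(\theta)=\boldsymbol\Delta(\mathbf I+\theta\mathbf N_1)(\mathbf I+\theta\mathbf N_2).$$

This matrix is generic because $\mathbf H(1)$ is. Take $C=1$, let $\mathcal A_j$ be the polynomials of degree at most $2$, and set $\pi_j(x)=x(0)$.

The outputs have degree at most $4$, so (A1) holds with $D=5$. Since $(\mathbf H\mathbf x)_i(0)=\Delta_{ii}x_i(0)$ and $\Delta_{ii}\neq0$, (A2) holds. Finally, the vector

$$\mathbf x=(\mathbf I-\theta\mathbf N_2)(\mathbf I-\theta\mathbf N_1)\mathbf e_k$$

has degree at most $2$ and satisfies $\mathbf H\mathbf x=\boldsymbol\Delta\mathbf e_k$ and $\mathbf x(0)=\mathbf e_k$. This gives (A3) with $T=K-1$. We have a $(1,5)$ design, and Lemma 1 applies. ∎

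The next result is stronger for smaller coalitions. It also shows that the behavior changes as soon as $T$ exceeds $K/2$.

*Theorem 4:* Almost surely, $\eta(K,T)\ge\frac{K-T}{2K-T}$, and the inequality is strict for every $T>K/2$. Both statements hold with perfect secrecy.

*Proof:* See Section VI.C. ∎

## IV. UPPER BOUNDS WITH COLLUDING RECEIVERS

The upper bounds apply to all codes satisfying (1). They hold whenever the channel matrix of each slot is generic. The first one follows the secrecy penalty and helper arguments of [3].

*Proposition 5:* $\eta(K,T)\le\frac{K-T}{2K-T}$ for $T\le K/2$, and $\eta(K,T)\le\frac13$ for $T\ge K/2$.

*Proof:* See Section VI.D. ∎

Theorem 2 suggests that this bound might be tight for all $K$ and $T$. It is not. Equality would force the inputs to be nearly invariant under a field containing the normalized cross gains. From five users on, secrecy forces a normalized direct gain into this field too, and decoding becomes impossible.

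*Theorem 6:* If $K\ge5$ and $T>K/2$, then $\eta(K,T)<\frac13$.

*Proof:* See Section VI.E. ∎

Together, these results give the following.

*Corollary 7:* Almost surely,

$$\max\Big\{\frac{K-T}{2K-T},\frac15\Big\}\le\eta(K,T)\le\max\Big\{\frac{K-T}{2K-T},\frac13\Big\}.$$

The upper bound is attained if and only if $T\le K/2$ or $K\le4$. Moreover, $\eta(K,T)=\frac{K-T}{2K-T}$ if and only if $T\le K/2$.

## V. CONCLUSIONS

Collusion among receivers costs only a constant factor in secure DoFs. Even if all other receivers cooperate and observe no noise, each user keeps $\frac15$ DoFs with zero leakage, compared with $\frac12$ without secrecy. We have also determined exactly when each of the two natural expressions, $\frac{K-T}{2K-T}$ and $\frac13$, is optimal for $T\ge K/2$.

We have not determined $\eta(K,T)$ for $K\ge5$ and $T>K/2$. In that range our bounds differ by a factor of at most $\frac53$, and Theorem 6 gives no explicit gap below $\frac13$.

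## VI. APPENDIX

*A. Proof of Lemma 1*

We code separately in each frequency slot, so assume $F=1$. Fix a small $\epsilon>0$.

*1) Integer coefficients.* By (A3), $\pi_j$ is onto. Choose a basis $(u_{j,l})_l$ of $\mathcal A_j$ such that $\pi_j(u_{j,l})=\mathbf e_l$ for $l\le d$ and $\pi_j(u_{j,l})=0$ for $l>d$. Choose a basis of each $\mathcal B_i$. For each $\mathcal T$, $k\notin\mathcal T$ and $l\le d$, fix a vector $\mathbf x^{\mathcal T,k,l}$ as in (A3) with $w=\mathbf e_l$.

Let $\Gamma\subset\mathbb R$ consist of $1$ and the coordinates, in these bases, of all $\mathbf x^{\mathcal T,k,l}$ and all $h_{ij}u_{j,l}$. Let $\Omega_\nu$ be the $\mathbb Q$-span of the products of $\nu$ elements of $\Gamma$. These spaces are nested, and their dimensions grow at most polynomially. So some $\nu$ satisfies $\dim\Omega_{\nu+2}\le(1+\epsilon)\dim\Omega_\nu$.

The *directions* of user $j$ are the vectors $\omega u_{j,l}$. For $l\le d$, $\omega$ runs over a $\mathbb Q$-basis of $\Omega_\nu$, which gives $m=d\dim\Omega_\nu$ message directions. For $l>d$, it runs over a $\mathbb Q$-basis of $\Omega_{\nu+1}$, which gives the noise directions. An integer vector $\xi$, with one coefficient for each direction of each user, defines an input $\mathbf x(\xi)$. We have:

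* **(B1)** The outputs $(\mathbf H\mathbf x(\xi))_i$ form a free abelian group $G_i\subset V$ of rank at most $\rho:=D\dim\Omega_{\nu+2}\le(1+\epsilon)mD/d$. Indeed, their coordinates in $\mathcal B_i$ lie in $\Omega_{\nu+2}$.
* **(B2)** The output $(\mathbf H\mathbf x(\xi))_i$ determines the message coefficients of user $i$, by (A2).
* **(B3)** For each $\mathcal T$ and each message direction $a$ of a user $k\notin\mathcal T$, there is an integer vector $v$ with $(\mathbf H\mathbf x(v))_{\mathcal T}=0$ whose only non-zero message coefficient is $v_a$. To find it, clear denominators in $\omega\mathbf x^{\mathcal T,k,l}$.

*2) Real directions.* Fix a $\mathbb K$-basis $(b_l)$ of the $\mathbb K$-span of all directions. Map $y=\sum_l\kappa_lb_l$, where $\kappa_l\in\mathbb K$, to the rational function $\hat y(\mathbf H,\alpha)=\sum_l\kappa_l(\mathbf H)\alpha_l$. This map is $\mathbb K$-linear and injective. A basis $y_1,\dots,y_p$ of $G_i$ thus gives functions that are linearly independent over $\mathbb Q$. They have rational coefficients, so they are also independent over $\mathbb R$.

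We use the following theorem of Kleinbock and Margulis [14]. Suppose $1,f_1,\dots,f_r$ are real analytic and linearly independent over $\mathbb R$ on a domain. Then, at almost every point, only finitely many $(z_0,z)\in\mathbb Z\times(\mathbb Z^r\setminus\{0\})$ satisfy $|z_0+\sum_l z_lf_l|\le\|z\|_\infty^{-r(1+\epsilon)}$.

Apply it to the ratios $\hat y_l/\hat y_1$, on balls where they are analytic. By Fubini's theorem, for almost every $\mathbf H$ we can choose $\alpha$ and $c_0>0$ such that, at every receiver,

$$\Big|\sum_lz_l\hat y_l(\mathbf H,\alpha)\Big|\ge c_0\|z\|_\infty^{-(\rho-1)(1+\epsilon)}\qquad\text{for all }z\in\mathbb Z^p\setminus\{0\}. \tag{2}$$

From now on, $\mathbf H$ is the actual channel and $\alpha$ is fixed.

*3) Encoding.* Let $q$ be a prime within a factor $2$ of $P^{1/(2\rho(1+\epsilon)^2)}$. Fix a constant $\beta$ larger than $2\|v\|_1$ for all the vectors $v$ in (B3). Let $\varphi$ be the probability density proportional to $u^{-4}\sin^4(\pi u/\beta q)$. The Fourier transforms of $\varphi(u)$ and $u^2\varphi(u)$ are supported in $[-\frac2{\beta q},\frac2{\beta q}]$.

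If $\psi$ is continuous, $\psi(u)=O(u^{-2})$, and its Fourier transform vanishes outside $(-\frac1q,\frac1q)$, then Poisson summation gives

$$q\sum_{z\equiv w\ (\mathrm{mod}\ q)}\psi(z)=\int\psi\qquad\text{for every }w\in\mathbb Z. \tag{3}$$

To send a symbol $(w_a)\in\mathbb Z_q^m$, a user draws its coefficients independently. Message coefficient $a$ takes each value $z\equiv w_a$ with probability $q\varphi(z)$. A noise coefficient takes each value $z\in\mathbb Z$ with probability $\varphi(z)$. By (3), these are probability distributions with second moment $O(q^2)$.

User $j$ transmits $\gamma\hat x_j(\xi)$, where $\gamma=c_1\sqrt P/q$ and the constant $c_1$ keeps the power below $P/2$. By $\mathbb K$-linearity, the noise-free output of receiver $i$ is $\gamma$ times the image of $(\mathbf H\mathbf x(\xi))_i$.

*4) Secrecy.* Fix $\mathcal T$, $a$ and $v$ as in (B3). For large $P$, the prime $q$ does not divide $v_a$. The noise-free outputs of $\mathcal T$ are constant on each coset $\xi^0+\mathbb Zv$. The probability of this coset is a factor not involving $w_a$, multiplied by

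$$\sum_{z:\ \xi^0_a+zv_a\equiv w_a}\psi(z),\qquad\text{where }\psi(u)=\prod_{a'}\varphi(\xi^0_{a'}+uv_{a'}).$$

The sum runs over one residue class modulo $q$. The Fourier transform of $\psi$ is supported within distance $2\|v\|_1/(\beta q)<1/q$ of the origin. By (3), the sum does not depend on $w_a$.

Changing one entry at a time shows that the law of the noise-free outputs of $\mathcal T$ does not depend on the symbols of the other users.

*5) Reliability.* With probability $1-O(q^{-2\epsilon})$, all coefficients are at most $q^{1+\epsilon}$ in absolute value. By (2), the corresponding distinct points of $G_i$ are received at distance at least a constant times

$$\gamma\, q^{-(\rho-1)(1+\epsilon)^2}\asymp q^{(1+\epsilon)^2-1}\to\infty .$$

By (B2), for large $P$ each receiver recovers its symbol with error probability at most $\epsilon$, whatever symbols were sent.

Now use an outer code over $\mathbb Z_q^m$ of length $n$ and minimum distance greater than $4\epsilon n$. The Gilbert bound gives one of rate at least $(1-4\epsilon)m\log q-1$. Symbols are randomized independently over time. Hence perfect secrecy is preserved, and the block error probability vanishes by the law of large numbers. The resulting DoF is at least $\frac dD(1-4\epsilon)(1+\epsilon)^{-3}$. Let $\epsilon\to0$ along a sequence. ∎

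*Remark:* In [1], every codeword must obey the power constraint. To meet this, replace any violating codeword by zero. This happens with vanishing probability, so reliability and (1) are retained. Thus our lower bounds on $\eta$ hold under that constraint too.

*B. Proof of Theorem 2*

We choose algebraically independent real cross gains $a_{ij}$. For each direct gain, we prescribe two different values at two different points.

For $K=3$ and $\{i,j,k\}=\mathcal K$, prescribe $z_i(k)=a_{ji}a_{ik}/a_{jk}$. Rows $i$ and $j$ are then proportional at $\theta=k$.

For $K=4$, we need two diagonals, different in every entry, that each complete the $a_{ij}$ to a matrix of rank $2$. This completion problem is discussed in [15], but a local argument suffices here. Let

$$\mathbf J=\begin{pmatrix}0&1\\2&0\end{pmatrix},\qquad\boldsymbol\Pi=\begin{pmatrix}\mathbf J&\mathbf I\\\mathbf J-\mathbf J^2&\mathbf I-\mathbf J\end{pmatrix}.$$

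A matrix $\left(\begin{smallmatrix}\mathbf A&\mathbf B\\\mathbf C&\mathbf E\end{smallmatrix}\right)$ with $2\times2$ blocks and $\mathbf A$ invertible has rank $2$ exactly when $\mathbf E=\mathbf C\mathbf A^{-1}\mathbf B$. Both $\boldsymbol\Pi$ and $\boldsymbol\Pi-\mathbf I$ satisfy this equation. Its two off-diagonal entries constrain $z_1,z_2$, and its diagonal entries define $z_3,z_4$. Since

$$\partial(\mathbf C\mathbf A^{-1}\mathbf B)_{ij}/\partial z_l=-(\mathbf C\mathbf A^{-1})_{il}(\mathbf A^{-1}\mathbf B)_{lj},$$

the Jacobian of the two constraints is $\frac12$ at $\boldsymbol\Pi$ and $-2$ at $\boldsymbol\Pi-\mathbf I$. By the implicit function theorem, both completions persist for all nearby cross gains, and they still differ in every diagonal entry. Choose algebraically independent $a_{ij}$ in this neighborhood. Prescribe the two diagonals at $\theta=0$ and $\theta=1$.

In both cases, write the prescriptions as $z_i(\tau_i)=e_i$ and $z_i(\tau_i')=e_i'$. Take reals $z_i^0$ that are algebraically independent over the field generated by all $a_{ij},e_i,e_i'$. Put

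$$z_i(\theta)=z_i^0+\frac{r_i}{\theta-\theta_i},\qquad \theta_i=\frac{\tau_i(e_i-z_i^0)-\tau_i'(e_i'-z_i^0)}{e_i-e_i'},\qquad r_i=(\tau_i-\theta_i)(e_i-z_i^0)\neq0 .$$

These functions meet the prescriptions. The matrix $\mathbf H(\theta)$ with diagonal $z_i(\theta)$ and cross gains $a_{ij}$ is generic, because $\mathbf H(\infty)$ is. For each $k$, its rows other than the $k$th are dependent at $K-2$ prescribed points.

Let $\mathcal A_j$ be the polynomials of degree at most $1$, and set $\pi_j(x)=x(\theta_j)$. Each output at receiver $i$ is a polynomial of degree at most $2$ divided by $\theta-\theta_i$. Its residue at $\theta_i$ is $r_ix_i(\theta_i)$. This proves (A1) with $D=3$, and (A2).

For (A3), multiply column $k$ of the adjugate of $\mathbf H(\theta)$ by $\prod_{i\ne k}(\theta-\theta_i)$. The result has polynomial entries of degree at most $K-1$, which vanish at the $K-2$ prescribed points. Divide out these zeros. We obtain $\mathbf x$ of degree at most $1$ with $(\mathbf H\mathbf x)_i=0$ for $i\ne k$. By (A2), $\pi_i(x_i)=0$ for these $i$.

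The polynomial $x_k$ is non-zero, and its coefficients do not involve $z_k^0$. On the other hand, $\theta_k$ is a non-constant affine function of $z_k^0$. Hence $x_k(\theta_k)\ne0$. We have a $(1,3)$ design with $T=K-1$. ∎

*C. Proof of Theorem 4*

If $T\le K/2$, put $\iota=\delta=0$ and let $\mathbf H(\theta)$ be a constant generic matrix.

If $T>K/2$, put $\iota=1$ and choose algebraically independent real cross gains $a_{ij}$. For each $\mathcal T$ of size $T$, there are non-zero reals $(\lambda_i)_{i\in\mathcal T}$ with $\sum_{i\in\mathcal T}\lambda_ia_{ij}=0$ for all $j\in\mathcal S$. This is because the $T\times S$ block has rank $S$ even after any one row is deleted.

Assign $K$ non-zero real points to each $\mathcal T$, all distinct. By interpolation, choose the direct gains $z_j(\theta)$ as polynomials of a common exact degree $\delta\ge1$ such that $\mathbf H(0)$ is generic and

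$$\sum_{i\in\mathcal T}\lambda_iH_{ij}(\theta)=0\quad\text{for all }j\in\mathcal K,\text{ at the }K\text{ points assigned to }\mathcal T. \tag{4}$$

For $j\in\mathcal T$, condition (4) just prescribes values of $z_j$.

In both cases, let $\nu$ be large, and put $N=K\nu$ and $m=S\nu+\iota-\delta$. Let $\mathcal P_N$ denote the polynomials of degree less than $N$. Choose reals $\theta_{j,l}$, for $j\in\mathcal K$ and $l\le m$, that are algebraically independent over the field generated by the coefficients of $\mathbf H(\theta)$.

The design has a main component with matrix $\mathbf H(\theta)$. For each $(j,l)$, it has a further component with the generic matrix $\mathbf H(\theta_{j,l})+\theta\,\mathbf e_j\mathbf e_j^\top$. User $i$ sends $p_i\in\mathcal P_N$ in the main component and the constant $p_i(\theta_{j,l})$ in component $(j,l)$. The map $\pi_i$ lists the top $\delta$ of the $N$ coefficients of $p_i$ and the $m$ values $p_i(\theta_{i,l})$. Thus $d=S\nu+\iota$.

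Receiver $i$ gets $y_i=(\mathbf H\mathbf p)_i\in\mathcal P_{N+\delta}$ in the main component. In component $(j,l)$, it gets

$$y_i(\theta_{j,l})+\mathbf 1\{i=j\}\,\theta\,p_i(\theta_{i,l}).$$

So (A1) holds with $D=N+\delta+m$. If all these outputs vanish, then $\deg p_i<N-\delta$ and every $p_i(\theta_{i,l})$ is zero. This is (A2).

For (A3), fix $\mathcal T$ and let $\mathcal U=\{\mathbf p\in\mathcal P_{N-\delta}^K:(\mathbf H\mathbf p)_{\mathcal T}=0\}$. By (4), the map defining $\mathcal U$ takes values in a subspace of $\mathcal P_N^T$ of codimension $\iota K$. Hence

$$\dim\mathcal U\ge K(N-\delta)-TN+\iota K=Km .$$

For $|\mathcal J|=T$, $k\notin\mathcal J$ and a polynomial $g$, the vector

$$p_k=g\det\mathbf H_{\mathcal T,\mathcal J},\qquad\mathbf p_{\mathcal J}=-g\operatorname{adj}(\mathbf H_{\mathcal T,\mathcal J})\mathbf H_{\mathcal T,k},\qquad p_j=0\text{ otherwise}, \tag{5}$$

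satisfies $(\mathbf H\mathbf p)_{\mathcal T}=0$ and has degree at most $\deg g+T\delta$.

The projection of $\mathcal U$ onto any set $\mathcal I$ of coordinates has dimension at least $m|\mathcal I|$. If $|\mathcal I|\ge S$, the projection is injective, since any $T$ columns of $\mathbf H_{\mathcal T,\mathcal K}$ are independent. If $|\mathcal I|<S$, use (5) with $\mathcal J$ disjoint from $\mathcal I$. This gives dimension at least $|\mathcal I|(N-(T+1)\delta)$, which is at least $m|\mathcal I|$ for large $\nu$.

Rado's theorem [16] states that a finite family of sets of vectors has linearly independent representatives if any $r$ of the sets together span at least $r$ dimensions. Apply it to $m$ copies of each of the sets $\{\mathbf p\mapsto p_j(\tau):\tau\in\mathbb R\}$ of functionals on $\mathcal U$. For some choice of $m$ points per user, the $Km$ evaluations are independent on $\mathcal U$. Independence is the non-vanishing of a polynomial in these points, so it holds at the $\theta_{j,l}$.

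Now let $k\notin\mathcal T$. If $\delta\ge1$, take $\mathcal J=\mathcal T$ and $g\in\mathcal P_{N-T\delta}$ in (5). The determinant has degree exactly $T\delta$, and $\mathbf p_{\mathcal T}$ has degree less than $N-\delta$. So we can give $p_k$ any top $\delta$ coefficients while those of all other users vanish. If $\delta=0$, start from $\mathbf p=0$. Adding an element of $\mathcal U$ then sets all $p_j(\theta_{j,l})$ as required. The outputs of $\mathcal T$ vanish in every component, which proves (A3).

Finally,

$$\frac dD=\frac{S\nu+\iota}{(K+S)\nu+\iota}.$$

This equals $\frac{K-T}{2K-T}$ if $\iota=0$, and exceeds it if $\iota=1$. ∎

*D. Proof of Proposition 5*

Take codes along a sequence $P\to\infty$, with $\epsilon\to0$, whose normalized rates tend to $\eta=\eta(K,T)$. The field $\mathbb K$ acts on $\mathbb R^{nF}$ by evaluation at the gains of each slot. Put

$$\mathsf H(U|U')=\frac{H(\lfloor U\rfloor\mid\lfloor U'\rfloor)}{\frac{nF}2\log P},$$

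where rounding is coordinatewise. We write $\approx$ and $\lesssim$ for relations that hold up to errors tending to zero.

If $U$ is a fixed $\mathbb K$-linear function of $U'$, then $\lfloor U\rfloor$ takes $2^{O(nF)}$ values given $\lfloor U'\rfloor$. So $\mathsf H(U|U')\approx0$. We use this fact throughout.

From here on, $Y_i$ denotes the noise-free output and $Y_i'$ the noisy one. For any set of receivers, both $H(\lfloor Y\rfloor|Y')$ and $I(Y;Y'\mid\lfloor Y\rfloor)$ are $O(nF)$. Fano's inequality, (1) and the power constraint therefore give

$$\mathsf H(W_i|Y_i)\approx0,\qquad\mathsf H(Y_{\mathcal T}|W_{\mathcal T})\approx\mathsf H(Y_{\mathcal T}|W_{\mathcal K}),\qquad\mathsf H(Y_i)\lesssim1 .$$

The middle relation uses $I(W_{\mathcal S};\lfloor Y_{\mathcal T}\rfloor|W_{\mathcal T})\le I(W_{\mathcal S};\lfloor Y_{\mathcal T}\rfloor)+H(W_{\mathcal T}|\lfloor Y_{\mathcal T}\rfloor)$.

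Let $r_j=\mathsf H(X_j|W_j)$. Since the users are independent, $\mathsf H(W_j|X_j)=\mathsf H(W_j|X_{\mathcal K})\approx0$. Hence $\mathsf H(X_j)\approx\eta+r_j$. For $j\ne i$, conditioning on all inputs except $X_j$ gives

$$1\gtrsim\mathsf H(Y_i)\approx\eta+\mathsf H(Y_i|W_i)\gtrsim2\eta+r_j. \tag{6}$$

If $|\mathcal J|=|\mathcal T|\le T$, then $Y_{\mathcal T}$ and the inputs outside $\mathcal J$ determine $X_{\mathcal J}$ linearly. Thus

$$\sum_{j\in\mathcal J}r_j+\eta|\mathcal J-\mathcal T|\lesssim\mathsf H(Y_{\mathcal T}|W_{\mathcal T})\approx\mathsf H(Y_{\mathcal T}|W_{\mathcal K})\lesssim\sum_{j\in\mathcal K}r_j. \tag{7}$$

Take $|\mathcal T|=T$ and $|\mathcal J-\mathcal T|=\min\{T,S\}$. Then (6) and (7) give $\eta\min\{T,S\}\le S(1-2\eta)$, which is the claim. ∎

*E. Proof of Theorem 6*

Since $\eta(K,T)$ is non-increasing in $T$, assume $T=\lfloor K/2\rfloor+1$. Suppose that $\eta=\frac13$, and keep the notation of Section VI.D.

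By (6), $r_j\lesssim\frac13$. By (7) with $\mathcal J\supset\mathcal S$, any $S$ of the $r_j$ have sum $\gtrsim S/3$. Hence (6) and (7) give

$$r_j\approx\tfrac13,\qquad\mathsf H(Y_i)\approx1,\qquad\mathsf H(X_j)\approx\mathsf H(Y_i|W_i)\approx\mathsf H(Y_i|W_{\mathcal K})\approx\tfrac23, \tag{8}$$

$$\mathsf H(Y_{\mathcal T}|W_{\mathcal T})\approx K/3\qquad\text{for }K/2\le|\mathcal T|\le T. \tag{9}$$

*1) A sumset calculus.* A *signal* is a random vector in $\mathbb R^{nF}$, one for each $P$, together with discrete side information. Sums of signals are formed from independent copies, and their entropies are conditioned on all the side information.

Write $\mathsf U\preceq\mathsf V$ if $\mathsf H(\mathsf U+\mathsf V)\lesssim\mathsf H(\mathsf V)$. Write $\mathsf U\sim\mathsf V$ if also $\mathsf V\preceq\mathsf U$; this is automatic when the two entropies agree. Both relations are preserved by a common non-zero factor in $\mathbb K$.

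If $U_0$ is a linear function of $U_1$ and also of $U_2$, submodularity gives

$$\mathsf H(U_1,U_2)+\mathsf H(U_0)\lesssim\mathsf H(U_1)+\mathsf H(U_2). \tag{10}$$

Applied to the pairs $(\mathsf U+\mathsf V,\mathsf V')$ and $(\mathsf U,\mathsf V+\mathsf V')$, this yields the Kaimanovich–Vershik inequality [9]

$$\mathsf H(\mathsf U+\mathsf V+\mathsf V')+\mathsf H(\mathsf V)\lesssim\mathsf H(\mathsf U+\mathsf V)+\mathsf H(\mathsf V+\mathsf V').$$

It has three consequences. The relation $\preceq$ is transitive. If $\mathsf U\preceq\mathsf V$ and $\mathsf U'\preceq\mathsf V$, then $\mathsf U+\mathsf U'\preceq\mathsf V$. If $\mathsf U\preceq\mathsf V$, then $\mathsf U\preceq\mathsf V+\mathsf V'$.

When $\mathsf V\preceq\mathsf V$, the set $\mathbb L(\mathsf V)=\{\lambda\in\mathbb K:\lambda\mathsf V\preceq\mathsf V\}$ is a field. Closure under products and inverses follows from transitivity and scaling. For the other operations, take independent copies $V_1,V_2,V_3$.

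* Apply (10) to $(V_1,V_2)$ and $(V_1+V_3,V_2+V_3)$. This gives $\mathsf H(V_1-V_2)\lesssim\mathsf H(\mathsf V)$, so $-1\in\mathbb L(\mathsf V)$.
* For $\lambda,\mu\in\mathbb L(\mathsf V)$, apply (10) to $(V_1,V_2)$ and $(V_1+\lambda V_2-V_3,\ \mu V_2+V_3)$. This gives $\mathsf H(V_1+(\lambda+\mu)V_2)\lesssim\mathsf H(\mathsf V)$.

Note also that $\mathsf V\sim\lambda\mathsf V'$ with $\lambda\neq0$ implies $\mathbb L(\mathsf V)=\mathbb L(\mathsf V')$.

*2) The field of the inputs.* Let $\mathsf X_j$ be $X_j$ with no side information, and let $\mathsf N_j$ be $X_j$ with side information $W_j$. For distinct $i,j,l$, conditioning on the other inputs in $\mathsf H(Y_i|W_i)\approx\frac23$ gives $h_{ij}\mathsf X_j\sim h_{il}\mathsf X_l$.

We may therefore rescale the inputs and outputs, by Laurent monomials in the cross gains, so that all $\mathsf X_j\sim\mathsf X_1$ and each row of the channel matrix contains a cross gain equal to $1$. Let $\mathbf A=(a_{ij})$ be the rescaled matrix, and put $z_i=a_{ii}$. Then every cross gain $a_{ij}$ lies in $\mathbb L:=\mathbb L(\mathsf X_1)$. On the other hand,

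$$z_i\notin\mathbb L\qquad\text{for every }i. \tag{11}$$

Otherwise $\sum_ja_{ij}\mathsf X_j\preceq\mathsf X_1$, and so $\mathsf H(Y_i)\lesssim\frac23$, contrary to (8).

Next let $\mathsf M=\sum_ja_{1j}\mathsf N_j$. For each $j$, choose $l\notin\{1,j\}$. Conditioning in $\mathsf H(Y_1|W_1)\approx\frac23$ gives $a_{1j}\mathsf N_j\preceq a_{1l}\mathsf X_l\sim\mathsf X_1$. So $\mathsf M\preceq\mathsf X_1$. By (8), $\mathsf H(\mathsf M)\approx\frac23$, and hence $\mathsf M\sim\mathsf X_1$.

*3) Thin forms.* Call a form $\sum_{j\in\mathcal J}c_jX_j$, with non-zero coefficients in $\mathbb K$, *thin* if its entropy given $W_{\mathcal K}$ is $\lesssim\frac13$. A thin form gives $c_j\mathsf N_j\sim c_l\mathsf N_l$ for distinct $j,l\in\mathcal J$.

In both cases below, every pair of users occurs in a thin form. Then $\mathsf N_j\sim\beta_j\mathsf N_1$ for some non-zero $\beta_j\in\mathbb K$, and all the fields $\mathbb L(\mathsf N_j)$ coincide. Any $\lambda$ in this common field satisfies $\lambda\mathsf M\preceq\mathsf M$, by step 1, and so lies in $\mathbb L$. Consequently,

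$$\frac{c_j\beta_j}{c_l\beta_l}\in\mathbb L\qquad\text{for every thin form and all }j,l\in\mathcal J. \tag{12}$$

*4) Odd $K$.* Here $K=2T-1$. For $|\mathcal T|=T$, consider

$$U=\det[\mathbf A_{\mathcal T,\mathcal S},Y_{\mathcal T}]=\sum_{j\in\mathcal T}c_j^{\mathcal T}X_j .$$

The Schur complement formula gives

$$c_j^{\mathcal T}=\pm\det(\mathbf A_{\mathcal T-j,\mathcal S})\,(z_j-e_j^{\mathcal T}),\qquad e_j^{\mathcal T}=\mathbf A_{j,\mathcal S}\mathbf A_{\mathcal T-j,\mathcal S}^{-1}\mathbf A_{\mathcal T-j,j}.$$

The determinant and $e_j^{\mathcal T}$ involve only cross gains, so they lie in $\mathbb L$. Given $X_{\mathcal T}$, the outputs $Y_{\mathcal T}$ determine $X_{\mathcal S}$. By (9),

$$\tfrac{2T-1}3\gtrsim\mathsf H(U|W_{\mathcal T})+\tfrac23(T-1),$$

so $U$ is thin.

For fixed $j$, the elements $e_j^{\mathcal T}$ are distinct. Indeed, up to a factor independent of $\mathcal T$, each is a linear form in exactly the original variables $h_{jk}$ with $k\in\mathcal S$. Its coefficients are non-zero and do not involve row $j$.

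Since $K\ge5$, we can choose three coalitions containing $\{1,2\}$. Put $\kappa=\beta_2/\beta_1$. By (12), each of them satisfies

$$\rho_{\mathcal T}:=\frac{z_1-e_1^{\mathcal T}}{\kappa(z_2-e_2^{\mathcal T})}\in\mathbb L,\qquad z_1-\rho_{\mathcal T}(\kappa z_2)+\rho_{\mathcal T}e_2^{\mathcal T}\kappa=e_1^{\mathcal T}.$$

These are three linear equations over $\mathbb L$ in the unknowns $z_1$, $\kappa z_2$ and $\kappa$. Up to a non-zero factor, their determinant is

$$\sum_{\mathcal T}\pm\,(e_2^{\mathcal T'}-e_2^{\mathcal T''})\,\frac{z_2-e_2^{\mathcal T}}{z_1-e_1^{\mathcal T}},$$

where $\mathcal T',\mathcal T''$ are the other two coalitions. The elements $z_1,z_2$ are algebraically independent over the field of the cross gains. As a function of $z_1$, the sum has three distinct poles with non-zero residues, so it is non-zero. By Cramer's rule, $z_1\in\mathbb L$, contrary to (11).

*5) Even $K$.* Here $T=K/2+1$. By (9), any $K/2$ outputs have joint entropy $\approx K/2$, and each further output has conditional entropy $\approx\frac13$ given them. Hence $\mathsf H(Y_{\mathcal K-k})\lesssim\frac{2K-1}3$, and

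$$\mathsf H(X_{\mathcal K}|Y_{\mathcal K-k})\gtrsim\tfrac13 .$$

Let $\mathbf G=(g_{jk})=\mathbf A^{-1}$. For distinct $j,l,k$, the form $U=g_{lk}X_j-g_{jk}X_l$ is a linear function of $Y_{\mathcal K-k}$. Moreover, $X_j$ and $Y_{\mathcal K-k}$ determine all inputs, and $W_j,W_l$ are decodable from $Y_{\mathcal K-k}$. Therefore

$$\tfrac23\approx\mathsf H(U|W_j,W_l)+\mathsf H(X_j|U,W_j,W_l)\gtrsim\mathsf H(U|W_j,W_l)+\tfrac13,$$

and $U$ is thin. By (12), we can write $g_{jk}=\beta_j\gamma_{jk}\mu_k$ for all $j,k$, with $\mu_k\neq0$ and with $\gamma_{jk}\in\mathbb L$ whenever $j\ne k$.

Consider the following linear system over $\mathbb L$, in unknowns $b_j,\zeta_i,\xi_k$:

$$\gamma_{ik}\zeta_i+a_{ik}\xi_k+\sum_{j\ne i,k}a_{ij}\gamma_{jk}b_j=0\qquad(i\ne k). \tag{13}$$

Since $\mathbf A\mathbf G=\mathbf I$, one solution is $b_j=\beta_j$, $\zeta_i=z_i\beta_i$, $\xi_k=\gamma_{kk}\beta_k$. We claim that the solution space over $\mathbb K$ is one-dimensional. If so, this solution is proportional to one over $\mathbb L$. Then $z_i=\zeta_i/b_i\in\mathbb L$, contrary to (11).

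To prove the claim, map a solution of (13) injectively to the diagonal matrices

$$\mathbf D_1=\operatorname{diag}\Big(\frac{b_j}{\beta_j}\Big),\qquad\mathbf D_2=\operatorname{diag}\Big(\frac{\zeta_i-z_ib_i}{\beta_i}\Big),\qquad\mathbf D_3=\operatorname{diag}\big(\mu_k(\xi_k-\gamma_{kk}b_k)\big).$$

Then (13) says that $\mathbf A\mathbf D_1\mathbf G+\mathbf D_2\mathbf G+\mathbf A\mathbf D_3$ is a diagonal matrix $-\mathbf D_4$. Equivalently,

$$\mathbf A\mathbf D_1+\mathbf D_2+\mathbf A\mathbf D_3\mathbf A+\mathbf D_4\mathbf A=0. \tag{14}$$

The dimension of the space of diagonal solutions of (14) is unchanged by rescaling the rows and columns of $\mathbf A$. So we may replace $\mathbf A$ by the matrix of indeterminates $(h_{ij})$. Specializing the indeterminates cannot decrease this dimension.

Specialize to the matrix with ones at $(i,i+1)$ and $(i,i+2)$, with indices modulo $K$, and zeros elsewhere. As $K\ge5$, the offsets $0,1,2,3,4$ are distinct. The entries $(i,i+4)$ of (14) give $\mathbf D_3=0$, and its diagonal gives $\mathbf D_2=0$. The remaining equations are

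$$(\mathbf D_1)_{i+1,i+1}=-(\mathbf D_4)_{ii}=(\mathbf D_1)_{i+2,i+2}.$$

Thus $\mathbf D_1=-\mathbf D_4$ is scalar, and the dimension is one. This proves the claim and the theorem. ∎
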